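\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Correlation reveals the Laplacian of nonlinear oscillator
networks of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the linearized Kuramoto model, the correlation between noisy
oscillators is the pseudo-inverse of the network Laplacian. Here we
prove a form of this relation that needs neither linearization nor
global synchronization. For identical oscillators on any undirected
network of $N$ nodes, at any attractive coupling, the inverse of the
correlation matrix $\av{\cos(\theta_j-\theta_l)}$ differs from the
weighted Laplacian by at most $80N$ in trace norm, and by at most
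$7\sqrt{k_jk_l}$ in the entry of two nodes of degrees $k_j$ and $k_l$.
Both orders are optimal. Thresholding the inverse recovers every link
once the coupling exceeds a constant times the largest degree, and
this condition is sharp up to the constant. We also prove the
pseudo-inverse formula itself, with a mode-averaged relative error
that vanishes at strong coupling uniformly over all connected networks.
\end{abstract}

\maketitle

In many networked systems, from neural circuits to power grids, the
activity of the units is much easier to record than their wiring.
Pair correlations are the most widely used summary of such records,
so it is important to know how they encode the topology. For
synchronizing units the usual answer comes from expanding around the
state in which all phases coincide. A large noisy network, however,
need not be near that state. Phases may wind around long cycles, and
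distant units may be incoherent even when neighbors are tightly locked.

The standard setting for this question is the noisy Kuramoto model,
\begin{equation}
\frac{d\theta_j}{dt}=\omega_j+\sum_l J_{jl}\sin(\theta_l-\theta_j)+\xi_j(t),
\label{eq:KM}
\end{equation}
with Gaussian white noise,
$\av{\xi_j(t)\xi_l(t')}=2\delta_{jl}\delta(t-t')$. The couplings
$J_{jl}=J_{lj}\ge0$, $J_{jj}=0$, define a connected network of
$N\ge2$ nodes. Node $j$ has $k_j$ neighbors, and the weighted
Laplacian is $\cL_{jl}=\delta_{jl}\sum_mJ_{jm}-J_{jl}$. We speak of
uniform coupling when $J=\sigma A$, with $A$ the adjacency matrix.
Then $\cL=\sigma L$, where $L$ has eigenvalues
$0=\lambda_0<\lambda_1\le\dots\le\lambda_{N-1}$ and orthonormal
eigenvectors $\psi_\alpha$. Except in one paragraph near the end, the
$\omega_j$ are equal. Writing $\theta_{jl}=\theta_j-\theta_l$, the
stationary density is then proportional to $e^{-H}$, where
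\begin{equation}
H=\sum_{j<l}J_{jl}(1-\cos\theta_{jl})
\end{equation}
is the energy of the XY model. Brackets denote stationary averages.

Ren and Yang \cite{RY} linearized Eq.~(\ref{eq:KM}) and found that the
phase covariance is the pseudo-inverse $L^+/\sigma$. They proposed
$R=N^{-1}\sum_{\alpha\ge1}1/\lambda_\alpha$ as a measure of
synchronization. Ren, Wang, Li and Lai \cite{RWLL} inverted this
relation to reconstruct networks, and the extensions in
Refs.~\cite{Ching,Tyloo} also rest on linearization. For the nonlinear
model, the inverse correlation matrix has been related to the couplings
in the mean-field approximation \cite{Tyagi} and, for noiseless
oscillators with random frequencies, to third order in weak coupling
\cite{Legare}. There are consistent estimators of the couplings that use
more than pair correlations \cite{Cadieu,Perley}, but they do not
address the validity of this relation. Rigorous low-temperature
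results \cite{FSS,BFLLS,GS} use lattice symmetries or special
families of paths. On general graphs, Disertori and Mihailescu
\cite{DM} recently bounded correlations from below by the effective
resistance. Their bound depends on the cycle structure and requires
$\sigma$ to grow at least like $\ln N$.

In this work we establish the relation between correlation and
Laplacian for the full nonlinear model, with errors controlled on
every network. We derive an exact identity for the inverse correlation
matrix and bound its remainder, which gives our main result,
Eqs.~(\ref{eq:entry}) and (\ref{eq:trace}). We then obtain the
pseudo-inverse formula uniformly in the size, Eq.~(\ref{eq:direct}).
Finally, we show that the main bounds have the optimal order, and
apply the results to reconstruction, to hubs and to the measure $R$.
Throughout, $\|X\|_1$ is the sum of the singular values of $X$,
$X\preceq X'$ means that $X'-X$ is positive semidefinite, and
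all constants in $O(\cdot)$ are absolute.

Phases are defined only modulo $2\pi$, so we use $z_j=e^{i\theta_j}$
and the correlation matrix
\begin{equation}
\Gamma_{jl}=\av{z_jz_l^*}=\av{\cos\theta_{jl}}.
\end{equation}
It is positive definite because the functions $z_j$ are linearly
independent. We also need the local energies
$e_j=\sum_lJ_{jl}(1-\cos\theta_{jl})$, which add up to $2H$. With
$\partial_j=\partial/\partial\theta_j$ we have
$(\cL z)_j=z_j(e_j+i\partial_jH)$, and we define
\begin{equation}
Y_j=z_j(1+i\partial_jH)=(\cL z)_j+(1-e_j)z_j.
\label{eq:Y}
\end{equation}
Integration by parts, as in Mermin's classical inequality
\cite{Mermin}, gives for every smooth periodic function $F$
\begin{equation}
\av{Y_jF}=i\av{z_j\partial_jF}.
\label{eq:ibp}
\end{equation}
The choice $F=z_l^*$ yields $\av{Y_jz_l^*}=\delta_{jl}$. The choice
$F=Y_l^*$, together with $\av{\partial_jH}=0$, yields
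\begin{equation*}
M_{jl}\equiv\av{Y_jY_l^*}=\delta_{jl}+\av{z_jz_l^*\,\partial_j\partial_lH}.
\end{equation*}
Now $\partial_j^2H=\cL_{jj}-e_j$, and
$\partial_j\partial_lH=-J_{jl}\cos\theta_{jl}$ for $j\ne l$. Using the
symmetry $\theta\to-\theta$, we find $M=\cL+I-E+W$, where
\begin{equation*}
E=\diag\av{e_j},\qquad W_{jl}=J_{jl}\av{\sin^2\theta_{jl}}.
\end{equation*}

Following the projection idea of Mori \cite{Mori}, let $P$ be the
orthogonal projection onto the complex span of $z_1,\dots,z_N$, for the
scalar product $\av{FF'^*}$. Since $\av{Y_jz_l^*}=\delta_{jl}$, we have
$PY_j=(\Gamma^{-1}z)_j$, and the Gram matrix of these functions is
$\Gamma^{-1}$. By Eq.~(\ref{eq:Y}), $(1-P)Y_j=-(1-P)(e_jz_j)$. Call
the Gram matrix of these residuals $V$. Orthogonality gives
$M=\Gamma^{-1}+V$, that is,
\begin{equation}
\Gamma^{-1}=\cL+I-E+W-V.
\label{eq:id}
\end{equation}
The function $\av{e_j}z_j$ lies in the span and $|z_j|=1$, so
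\begin{equation}
V\succeq0,\qquad V_{jj}\le\Var e_j.
\label{eq:V}
\end{equation}
Moreover $\sin^2x\le2(1-\cos x)$, so $\sum_lW_{jl}\le2\av{e_j}$. Hence
$W\preceq2E$ by diagonal dominance, and
\begin{equation}
\Gamma^{-1}+V=M\preceq\cL+I+E.
\label{eq:upper}
\end{equation}
The nonlinear correction is thus controlled by the means and variances
of the local energies. We bound these in three steps.

The first step concerns a single link. Ginibre's inequality
\cite{Ginibre} states that, for nonnegative couplings, any two of the
variables $\cos\theta_{jl}$ have nonnegative covariance. In particular,
deleting links cannot increase $\av{\cos\theta_{jl}}$; related local
estimates appear in Ref.~\cite{BF}. For an isolated link of strength
$K$, this average is the Bessel ratio $a(K)=I_1(K)/I_0(K)\ge0$, which
obeys
\begin{equation}
a'=1-a/K-a^2\ge0.
\label{eq:a}
\end{equation}
The link energy $\epsilon=K(1-a)$ therefore solves
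$\epsilon'=1-(1+a)\epsilon$ with $\epsilon(0)=0$, and never exceeds
$1$. Thus, in every network,
\begin{equation}
J_{jl}\av{1-\cos\theta_{jl}}\le1,\quad \av{e_j}\le k_j,\quad W_{jl}\le2.
\label{eq:link}
\end{equation}

The second step shows that the total energy is of the order of the
number of nodes, however many links there are. It is an entropy version
of the pigeonhole argument for Bohr sets \cite{TV}. By rotation
invariance we fix $\theta_1=0$, leaving $n=N-1$ phases. Divide the
circle into $q\ge4$ equal arcs, and label each node by the arc that
contains its phase. Let $\mathcal S$ be the Shannon entropy of the
vector of labels, and put $\kappa=[(2\pi/q)/\sin(2\pi/q)]^2$.

Draw the labels, and then two independent configurations
$\theta,\theta'$ from the stationary law conditioned on them. Regarding
each arc as a real interval, set
\begin{equation*}
\chi=\theta-\theta',\qquad \zeta=\sqrt{t/(2\kappa)}\,\chi,\qquad 0<t<1.
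\end{equation*}
Then $|\zeta_j|\le|\chi_j|\le2\pi/q$, so $\zeta$ is a phase
configuration that does not wrap around the circle. Let $h$ denote
differential entropy. The entropy power inequality \cite{Stam} gives
$h((X-X')/\sqrt2)\ge h(X)$ for independent copies of a random vector
$X$. We apply it conditionally on the labels. Since conditioning does not
increase entropy, and $h(\theta|\text{labels})=h(\theta)-\mathcal S$,
\begin{equation*}
h(\zeta)\ge h(\theta)-\mathcal S+\frac n2\ln\frac t\kappa .
\end{equation*}
For the energy, $|\chi_{jl}|\le4\pi/q$ implies
$\chi_{jl}^2/2\le\kappa(1-\cos\chi_{jl})$, so $H(\zeta)\le tH(\chi)/2$.
Conditional independence and Jensen's inequality give
\begin{align*}
\mathbb E\cos\chi_{jl}
&=\mathbb E\,\bigl|\av{e^{i\theta_{jl}}|\text{labels}}\bigr|^2\\
&\ge\av{\cos\theta_{jl}}^2\ge2\av{\cos\theta_{jl}}-1 .
\end{align*}
Hence $\mathbb EH(\chi)\le2\av H$ and $\mathbb EH(\zeta)\le t\av H$.
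The stationary law maximizes entropy minus mean energy, so
$h(\zeta)-\mathbb EH(\zeta)\le h(\theta)-\av H$. It follows that
\begin{equation}
(1-t)\av H\le\mathcal S+\frac n2\ln\frac\kappa t .
\label{eq:ent}
\end{equation}
With $q=4$, $t=1/8$ and $\mathcal S\le n\ln4$, we obtain for all couplings
\begin{equation}
\av H\le\tfrac87\,n\ln(4\sqrt2\,\pi)\le3.3N.
\label{eq:H}
\end{equation}

The third step turns these bounds on means into bounds on variances.
Let $g_j(s)=\ln\av{e^{se_j}}$. The Lee--Yang theorem for plane rotators
\cite{LY} states that, for nonnegative couplings and fields $f_l\ge0$,
\begin{equation*}
\int\exp\Bigl(\sum_{l<m}J_{lm}\cos\theta_{lm}
+x\sum_lf_l\cos\theta_l\Bigr)d\theta\ne0
\end{equation*}
whenever $\mathrm{Re}\,x>0$. Fix $\theta_j=0$ and apply this to the other
nodes, with $f_l=J_{jl}$ and $x=1-s$. We see that $g_j$ is analytic
for $\mathrm{Re}\,s<1$. Its Taylor coefficients are real, with
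$g_j(0)=0$ and $g_j''(0)=\Var e_j$. For $0<\varrho<1$, therefore,
\begin{equation*}
\frac{\pi\varrho^2}{4}\Var e_j
=\int_{-\pi}^{\pi}\mathrm{Re}\,g_j(\varrho e^{i\tau})\cos^2\!\tau\,d\tau .
\end{equation*}
As in the Borel--Carath\'eodory inequality, an upper bound on the real
part suffices. We have $\mathrm{Re}\,g_j(s)\le g_j(\mathrm{Re}\,s)$.
If $\cos\tau\le0$, then $g_j(\varrho\cos\tau)\le0$ because $e_j\ge0$.
Otherwise $g_j(\varrho\cos\tau)\le g_j(\varrho)\cos\tau$ by convexity.
The integral is thus at most $\frac43g_j(\varrho)$, and
\begin{equation}
\Var e_j\le\frac{16}{3\pi\varrho^2}\,g_j(\varrho).
\label{eq:BC}
\end{equation}

For $0\le s<1$, $g_j'(s)$ is the mean of $e_j$ in the network whose
links at $j$ are multiplied by $1-s$. Equation~(\ref{eq:link}) gives
$g_j'(s)\le k_j/(1-s)$, so $g_j(3/4)\le k_j\ln4$. To sum over nodes,
consider $\Phi(s)=\ln\av{\exp\sum_js_je_j}$ on $[0,3/8]^N$. Its mixed
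derivatives are covariances of local energies in the network with
couplings $J_{jl}(1-s_j-s_l)\ge0$, and are nonnegative by Ginibre's
inequality. Raising the $s_j$ one at a time, we get
\begin{align*}
\sum_jg_j(3/8)&\le\ln\av{e^{3H/4}}\\
&=\int_{1/4}^1\av{\beta H}_{\beta J}\frac{d\beta}\beta\le3.3N\ln4,
\end{align*}
where Eq.~(\ref{eq:H}) was applied to the couplings $\beta J$.
Equation~(\ref{eq:BC}) with $\varrho=3/4$ and $\varrho=3/8$ now gives
\begin{equation}
\Var e_j\le5k_j,\qquad \sum_j\Var e_j\le56N.
\label{eq:var}
\end{equation}

We return to Eq.~(\ref{eq:id}). By Eqs.~(\ref{eq:V}) and
(\ref{eq:var}), $|V_{jl}|\le5\sqrt{k_jk_l}$ and
$\|V\|_1=\tr V\le56N$. The entries of $E$ and $W$ are bounded in
Eq.~(\ref{eq:link}). Equation~(\ref{eq:H}) gives
$\|I-E\|_1\le\tr(I+E)\le7.6N$ and
$\|W\|_1\le\sum_{j,l}W_{jl}\le13.2N$. We have proved that \emph{for
every network, all couplings $J_{jl}\ge0$ and all nodes $j,l$,}
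\begin{align}
\bigl|(\Gamma^{-1})_{jl}-\cL_{jl}\bigr|&\le7\sqrt{k_jk_l},
\label{eq:entry}\\
\bigl\|\Gamma^{-1}-\cL\bigr\|_1&\le80N.
\label{eq:trace}
\end{align}
The right sides do not depend on the coupling strengths. For uniform
coupling and mean degree $\bar k$, the relative error in trace norm is
at most $80/(\sigma\bar k)$. The $\ell^1$ distance between the ordered
spectra of two Hermitian matrices is at most the trace norm of their
difference \cite{Bhatia}. So the eigenvalues
$\gamma_0\ge\gamma_1\ge\cdots$ of $\Gamma$ satisfy
\begin{equation}
\frac1N\sum_{\alpha}\Bigl|\frac1{\sigma\gamma_\alpha}-\lambda_\alpha\Bigr|
\le\frac{80}\sigma .
\end{equation}
These statements hold even without synchronization. On an open chain,
for instance, $\Gamma_{jl}=a(\sigma)^{|j-l|}$ decays exponentially at
every coupling. There $\gamma_0$ stays bounded as $N\to\infty$, while
the linear theory assigns the slowest mode a variance of order
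$N^2/\sigma$.

The chain shows that the pseudo-inverse formula cannot hold for every
mode uniformly in $N$. We next prove that it holds on average over the
modes. Take uniform coupling $\sigma\ge2$, let $Q$ be the projector
orthogonal to the constant vector, and define
\begin{equation*}
U=\sigma L^{1/2}\Gamma L^{1/2},\qquad \delta=\sigma^{-1/6}\sqrt{\ln\sigma}.
\end{equation*}
The linear theory predicts $U=Q$. Note that $U\succeq0$ and
$\tr U=2\av H$. If $\delta>1/2$, Eq.~(\ref{eq:H}) already gives
$\|U-Q\|_1=O(N\delta)$, so we assume $\delta\le1/2$.

To bound $\tr U$, we use Eq.~(\ref{eq:ent}) with
$q=\lceil\sigma^{1/6}\rceil+3$. By Eq.~(\ref{eq:link}) and
$x^2\le\pi^2(1-\cos x)/2$ for $|x|\le\pi$, the mean angular distance
between neighbors is at most $\pi/\sqrt{2\sigma}$. If the arcs are
rotated by a uniform random angle, two neighbors thus have different
labels with probability at most $q/\sqrt\sigma$. Fix a spanning tree
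rooted at node $1$, and a rotation for which these probabilities $p_b$
have average at most $q/\sqrt\sigma$ over its links $b$. The chain rule
along the tree, Fano's inequality and concavity give
\begin{equation*}
\mathcal S\le\sum_bp_b\ln\frac{eq}{p_b}
\le\frac{nq}{\sqrt\sigma}\ln(e\sqrt\sigma)=O(n\delta^2).
\end{equation*}
Also $\ln\kappa=O(q^{-2})=O(\delta^2)$. Taking $t=1-\delta$, we find
$\tr U\le n+O(N\delta)$.

For a lower bound, put $G=(\sigma L+I+E)^{-1}$ and
$U_0=\sigma L^{1/2}GL^{1/2}$. Then $U_0\preceq Q$, and $U_0\preceq U$ by
Eq.~(\ref{eq:upper}). The entry $G_{jj}$ is the resistance from $j$ to
ground when links have conductance $\sigma$ and each node $l$ is
grounded through the conductance $1+E_{ll}$. Choose a subtree $T$ with
$\min(N,\lceil\sqrt\sigma\rceil)$ nodes that contains $j$. Send a unit
current along $T$, letting it leave to ground in proportion to these
conductances. No link carries more than unit current, so Thomson's
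principle gives
\begin{equation*}
G_{jj}\le\frac{|T|}\sigma+\frac1{\sum_{l\in T}(1+E_{ll})}
\le\frac3{\sqrt\sigma}+\frac1{\tr(I+E)}.
\end{equation*}
Hence $n-\tr U_0=\tr[(I+E)G]-1\le23N/\sqrt\sigma$. Finally,
\begin{align*}
\|U-Q\|_1&\le\tr(U-U_0)+\tr(Q-U_0)\\
&=(\tr U-n)+2(n-\tr U_0).
\end{align*}
We conclude that \emph{for every connected network and every
$\sigma\ge2$,}
\begin{equation}
\frac1N\bigl\|\sigma L^{1/2}\Gamma L^{1/2}-Q\bigr\|_1
=O\bigl(\sigma^{-1/6}\sqrt{\ln\sigma}\bigr).
\label{eq:direct}
\end{equation}
In particular, the normal modes
$\vartheta_\alpha=\sum_j\psi_{\alpha j}z_j$ obey
\begin{equation}
\frac1N\sum_{\alpha\ge1}
\bigl|\sigma\lambda_\alpha\av{|\vartheta_\alpha|^2}-1\bigr|=O(\delta).
\end{equation}
For a fixed network, Eq.~(\ref{eq:direct}) gives
$\sigma Q\Gamma Q\to L^+$ as $\sigma\to\infty$, which is the formula of
Ref.~\cite{RY}.

We now show that the order $N$ in Eq.~(\ref{eq:trace}) is optimal, by
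computing the first correction to the linear theory. Fix the network
and let $\sigma\to\infty$. Let $\varphi$ be a centered Gaussian vector
with covariance $L^+$, and let $B$ be the oriented link--node incidence
matrix. The covariance $\Pi=BL^+B^{\mathsf T}$ of $B\varphi$ is the
transfer-current matrix \cite{BP}, an orthogonal projector of rank $N-1$.
With $\theta_1=0$, $H$ has a unique, nondegenerate minimum. By
Laplace's method, the joint moments of $\sqrt\sigma(z_j-1)$ and $e_j$
converge to those of $i(\varphi_j-\varphi_1)$ and
$\frac12\sum_{b\ni j}(B\varphi)_b^2$.

After the unitary multiplication by $z_1^*$, the range of $P$ is spanned
by $1$ and the $\sqrt\sigma(z_jz_1^*-1)$, $j\ge2$. Their limiting Gram
matrix is nonsingular, so the projection coefficients converge. An even
function of $\varphi$ is orthogonal to the linear ones, and is therefore
projected onto its mean. Thus $V_{jl}$ tends to the limiting covariance
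of $e_j$ and $e_l$. Wick's rule and Eq.~(\ref{eq:id}) give
\begin{align}
(\Gamma^{-1}-\sigma L)_{jl}\to{}&
\delta_{jl}\Bigl(1-\frac12\sum_{b\ni j}\Pi_{bb}\Bigr)+A_{jl}\Omega_{jl}
\nonumber\\
&-\frac12\sum_{b\ni j}\sum_{b'\ni l}\Pi_{bb'}^2,
\label{eq:corr}
\end{align}
where $\Omega_{jl}$ is the effective resistance for unit links. The
block of $\Pi$ on the links at $j$ has an eigenvalue $1$, with the $j$th
column of $B$ as eigenvector. So the double sum is at least $1$ when
$j=l$, and the trace of Eq.~(\ref{eq:corr}) is at most $1-N/2$. On
\emph{every} network, the left side of Eq.~(\ref{eq:trace}) therefore
tends to a limit of at least $N/2-1$.

As an application, consider reconstruction at uniform coupling, where
we declare $j\ne l$ linked if $(\Gamma^{-1})_{jl}<-\sigma/2$. By
Eq.~(\ref{eq:entry}), this rule makes no error whenever
\begin{equation}
\sigma>14\,k_{\max},
\label{eq:rec}
\end{equation}
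regardless of the size, diameter or spectral gap of the network. There
is also a guarantee that does not involve the largest degree. For
$\sigma\ge8$, an error at the pair $j,l$ requires
$|V_{jl}|\ge\sigma/2-2\ge\sigma/4$. With $D=\diag(k_j)$,
Eqs.~(\ref{eq:upper}) and (\ref{eq:link}) give $V\preceq3\sigma D$.
Hence $\sum_{j,l}V_{jl}^2/k_j=\tr(VD^{-1}V)\le3\sigma\tr V$. If
$\nu_j$ counts the errors that involve node $j$, it follows that
\begin{equation}
\frac1N\sum_j\frac{\nu_j}{k_j}\le\frac{2700}\sigma .
\end{equation}

The degree factors in Eqs.~(\ref{eq:entry}) and (\ref{eq:rec}) cannot be
removed. Take two hubs, $1$ and $2$, which are not linked to each other
but are both linked to $k$ further nodes of degree two. Let $\sigma$
be larger than an absolute constant, and write $K=2\sigma$, $a=a(K)$ and
$\eta=1/(kK)$. Put $u=(z_1+z_2)/2$,
$\phi=\theta_{12}\in(-\pi,\pi)$, $w=|u|=\cos(\phi/2)$ and $y=1-w^2$.
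Given the hubs, the other $z_j$ are independent with mean $\mu u/w$,
where $\mu=a(Kw)$. The density of $\phi$ is proportional to
$I_0(Kw)^k$.

The product formula for $I_0$ gives $a(x)/x=\sum_m2/(x^2+x_m^2)$,
where $x_m$ are the positive zeros of the Bessel function of order zero.
This decreases in $x$, while $a(x)$ increases, so $aw\le\mu\le a$. Thus
$\ln[I_0(K)/I_0(Kw)]$ lies between $Ka(1-w^2)/2$ and $Ka(1-w)$. Both
are comparable to $K\phi^2$, so $\av y=O(\eta)$ and
$\av{y^2}=O(\eta^2)$. Integration by parts in $\phi$ gives
\begin{equation*}
1\ge\av{\cos\phi}=kK\av{\mu wy}\ge kKa\av{y-y^2}.
\end{equation*}
The vector $(1,-1,0,\dots,0)$ is an eigenvector of $\Gamma$ with
eigenvalue $2\av y$, whence
\begin{equation}
(\Gamma^{-1})_{11}-(\Gamma^{-1})_{12}\ge kKa/2-O(1).
\label{eq:odd}
\end{equation}

By the Schur complement formula,
$(\Gamma^{-1})_{11}+(\Gamma^{-1})_{12}=1/(2\rho)$, where $\rho$ is the
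least mean square error in predicting $u$ linearly from the $k$
other $z_j$. By symmetry, the best predictor is $c$ times their
average, with
\begin{equation*}
c=\frac{\av{w\mu}}{\av{\mu^2+(1-\mu^2)/k}}
\ge\frac{a(1-\av y)}{a^2+(1-a^2)/k}=\frac{1-O(\eta)}a .
\end{equation*}
Here we used $a/K\le1-a^2\le2/K$, from Eqs.~(\ref{eq:a}) and
(\ref{eq:link}). The conditional variance of the predictor gives
$\rho\ge c^2(1-a^2)/k$, so
\begin{equation}
(\Gamma^{-1})_{11}+(\Gamma^{-1})_{12}\le\frac{ka^2}{2(1-a^2)}+O(1).
\label{eq:even}
\end{equation}
The standard expansion $a=1-1/(2K)-1/(8K^2)+O(K^{-3})$ implies
$a/(1-a^2)=K-\frac12+O(1/K)$. Subtracting Eq.~(\ref{eq:odd}) from
Eq.~(\ref{eq:even}), we obtain
\begin{equation}
(\Gamma^{-1})_{12}\le-\frac k8+O\Bigl(1+\frac k\sigma\Bigr),
\end{equation}
although $\cL_{12}=0$. So Eq.~(\ref{eq:entry}) has the optimal order.
If $\sigma$ is large but $\sigma\le k/10$, this entry is below $-k/9$.
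Every true link then has an entry of modulus at most
$k/10+7\sqrt{2k}<k/9$, and no threshold on $\Gamma^{-1}$ recovers the
network. The nonlinearity has created an apparent link between hubs
with many common neighbors, an effect absent from the linear theory.

Our bounds also give rigorous counterparts of two other predictions of
Ref.~\cite{RY}. A mean-field argument there assigns node $j$ the variance
$1/(\sigma k_j)$. The least mean square error in predicting $z_j$
linearly from all other oscillators is $1/(\Gamma^{-1})_{jj}$, and
Eq.~(\ref{eq:entry}) gives, for $\sigma>7$,
\begin{equation}
\frac1{(\sigma+7)k_j}\le\frac1{(\Gamma^{-1})_{jj}}\le\frac1{(\sigma-7)k_j}.
\end{equation}
In this sense the inverse-degree law holds at every node of every
network. As for $R$, the order parameter $r=|N^{-1}\sum_jz_j|$ satisfies
$\sigma(1-\av{r^2})=N^{-1}\tr(L^+U)$. Equation~(\ref{eq:direct})
therefore yields
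\begin{equation}
\sigma\bigl(1-\av{r^2}\bigr)=R+O(\delta/\lambda_1).
\end{equation}
On networks with a spectral gap, $R$ thus measures the loss of coherence
of the nonlinear system uniformly in $N$. Some condition of this kind
is needed, since the left side is at most $\sigma$, whereas $R$ grows
linearly with $N$ on a chain.

For unequal frequencies we obtain a weaker statement. Let $p$ be the
unique stationary density, which is smooth, positive and rotation
invariant, and let $v=\nabla(\ln p+H)$. Stationarity reads
$\nabla\cdot[p(\omega-v)]=0$. Multiplying by $\ln p+H$ and integrating
gives $\av{|v|^2}=\omega\cdot\av v$. Since $\sum_jv_j=0$, it follows that
$\av{|v|^2}\le\sum_j(\omega_j-\bar\omega)^2$, with $\bar\omega$ the mean
frequency. Equation~(\ref{eq:ibp}) now holds with $Y_j$ replaced by
$Y_j-iv_jz_j$. For the Hermitian matrices $\Gamma_{jl}=\av{z_jz_l^*}$
and $X=\Gamma^{-1}-\cL$, projection gives
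$(Xz)_j=P[(1-e_j-iv_j)z_j]$, and so
\begin{equation*}
\tr(X\Gamma X)\le\Lambda\equiv
\sum_j\bigl[\av{(1-e_j)^2}+(\omega_j-\bar\omega)^2\bigr].
\end{equation*}
The Cauchy--Schwarz inequality gives
$\|X\|_1^2\le\Lambda\tr\Gamma^{-1}\le\Lambda(\tr\cL+\|X\|_1)$, whence
\begin{equation}
\|\Gamma^{-1}-\cL\|_1\le\Lambda+\sqrt{\Lambda\tr\cL}.
\end{equation}
The relation therefore persists whenever $\Lambda\ll\tr\cL$. Unlike
Eq.~(\ref{eq:trace}), this bound contains the local energies, which we
have not estimated out of equilibrium.

In summary, the inverse correlation matrix of identical noisy Kuramoto
oscillators equals the weighted Laplacian up to a bounded error per
node, on every network and at every coupling. The orders of the
entrywise and trace-norm errors are optimal, and so is the order of the
coupling that guarantees reconstruction by thresholding. The
pseudo-inverse formula holds on average over the modes, uniformly in the
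size. We have not optimized the numerical constants or the exponent
$1/6$. It remains open whether $\Gamma^{-1}-\cL$ is also bounded in
operator norm on networks of bounded degree.

\begin{thebibliography}{99}
\bibitem{RY} J. Ren and H. Yang, arXiv:cond-mat/0703232.
\bibitem{RWLL} J. Ren, W.-X. Wang, B. Li, and Y.-C. Lai,
Phys. Rev. Lett. \textbf{104}, 058701 (2010).
\bibitem{Ching} E. S. C. Ching and H. C. Tam, arXiv:1604.02224.
\bibitem{Tyloo} M. Tyloo, R. Delabays, and P. Jacquod, arXiv:2007.16136.
\bibitem{Tyagi} P. Tyagi \emph{et al.}, arXiv:1502.00085.
\bibitem{Legare} A. P. L\'egar\'e, A. L\'egar\'e, N. Doyon, and
P. Desrosiers, arXiv:2612.02251.
\bibitem{Cadieu} C. F. Cadieu and K. Koepsell, arXiv:0906.3844.
\bibitem{Perley} A. S. Perley and T. P. Coleman, arXiv:2504.00459.
\bibitem{FSS} J. Fr\"ohlich, B. Simon, and T. Spencer,
Commun. Math. Phys. \textbf{50}, 79 (1976).
\bibitem{BFLLS} J. Bricmont, J.-R. Fontaine, J. L. Lebowitz, E. H. Lieb,
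and T. Spencer, Commun. Math. Phys. \textbf{78}, 545 (1981).
\bibitem{GS} C. Garban and T. Spencer,
J. Math. Phys. \textbf{63}, 093302 (2022).
\bibitem{DM} M. Disertori and M. Mihailescu, arXiv:2609.02618.
\bibitem{Mermin} N. D. Mermin, J. Math. Phys. \textbf{8}, 1061 (1967).
\bibitem{Mori} H. Mori, Prog. Theor. Phys. \textbf{33}, 423 (1965).
\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
\bibitem{BF} J. Bricmont and J.-R. Fontaine,
J. Stat. Phys. \textbf{26}, 745 (1981).
\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}
(Cambridge University Press, 2006), Chap.~4.
\bibitem{Stam} A. J. Stam, Inf. Control \textbf{2}, 101 (1959);
T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory},
2nd ed. (Wiley, 2006), Chap.~17.
\bibitem{LY} F. Dunlop and C. M. Newman,
Commun. Math. Phys. \textbf{44}, 223 (1975); E. H. Lieb and A. D. Sokal,
Commun. Math. Phys. \textbf{80}, 153 (1981).
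\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, 1997),
Chap.~III.
\bibitem{BP} R. Burton and R. Pemantle,
Ann. Probab. \textbf{21}, 1329 (1993).
\end{thebibliography}

\end{document}
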